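\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wS}{\widetilde{\Sigma}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\aug}{\operatorname{aug}}

\title{Local cyclic homology of group Banach algebras via Connes' quotient complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Puschnigg's calculation of the local cyclic homology of $\ell^1(\Gamma)$ for $CAT(0)$-groups and word-hyperbolic groups.
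\end{abstract}

\section{Introduction}

The periodic cyclic homology of a group ring is known from the work of Burghelea \cite{Bu} and Nistor \cite{Ni}. Their methods do not pass directly to the local cyclic homology of the group Banach algebra. Turning a homotopy for the Hochschild differential $b$ into one for $b+B$ requires an infinite series, and after completion this series need not converge. Puschnigg overcame the problem, first for hyperbolic groups \cite{Pu2}, \cite{Pu3}, and then in the following generality \cite[Theorem 1.1]{Pu4}.

\begin{theorem}\label{main}
Let $\Gamma$ be word-hyperbolic, or a discrete group with a proper, cocompact, isometric action on a $CAT(0)$-space. Let $\Gamma$ act by conjugation on the span $\C\Gamma_{tors}$ of its elements of finite order. Then
\begin{equation}
HC^{loc}_*(\ell^1(\Gamma))\simeq H_*(\Gamma,\C\Gamma_{tors}),
\end{equation}
where the right hand side is graded by parity. More precisely, the analytic cyclic bicomplex of $\ell^1(\Gamma)$ is isomorphic in the derived ind-category to this finite dimensional space.
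\end{theorem}

We prove this theorem by a shorter route. The main point is that no homotopy for $b+B$ has to be written down. The completed cyclic bicomplex has a filtration with three subquotients. One is contractible, and the other two are copies of Connes' quotient complex, whose differential is just $b$. It therefore suffices to work in the quotient complex, where two formulas do the job.
\begin{itemize}
\item For elements of finite order we use a prism operator \eqref{H} along a combing of $\Gamma$, which is symmetric under cyclic permutations.
\item For elements of infinite order we use a section \eqref{rho} of the projection from the Hochschild complex to the quotient complex.
\end{itemize}
A second point is that the norms tolerate any linear distortion of lengths. One estimate (Lemma \ref{control}) then gives the continuity of the homotopies, and coarse geometric information is enough. The two classes of groups are distinguished only in Proposition \ref{geom}.

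In this way we dispense with the standard algebras and their crossed products, the Cartan homotopy formula, the projections onto fixed point sets, the four-parameter norms and the Eilenberg--Zilber theorem used in \cite{Pu4}. No result of that paper is assumed. Besides textbook material we quote only the Approximation Theorem of \cite{Pu1}. It holds for all finitely generated groups and plays the same role in \cite{Pu4}.

Several ideas are borrowed. The decomposition by conjugacy classes and the coordinates \eqref{coord} are those of Burghelea and Nistor. From \cite{Pu4} we keep the comparison through a tensor product with a resolution, and the use of a height function for elements of infinite order, which goes back to \cite{Ni}. Contracting along a combing is Meyer's method \cite{Me}, and Proposition \ref{tame} is a version of his theorem. Lemma \ref{reduce} is close to Connes' normalization of entire cocycles \cite{Co}. The description of cyclic chains by commutators in a tensor algebra follows Quillen \cite{Qu}, and \eqref{rho} is a variant of Goodwillie's argument with derivations \cite{Go}.

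Section 2 collects the geometric facts. Section 3 introduces the complexes and reduces their study to the quotient complex. Section 4 constructs the prism operator, and Section 5 contains the calculation.

\section{The groups}

Let $\Gamma$ be as in Theorem \ref{main}. It is finitely generated. We fix a word length $|\cdot|$ and put $d(x,y)=|x^{-1}y|$. The centralizer of $v$ is denoted by $Z_v$ and its conjugacy class by $[v]$. The letter $K$ stands for constants which may change from line to line.

\begin{prop}\label{geom}
\begin{itemize}
\item[a)] There are maps $f_k:\Gamma\times\Gamma\to\Gamma$, $k\in\N$, commuting with left translations, such that $f_0(x,y)=x$, $f_k(x,y)=y$ for $k\geq K(1+d(x,y))$, and
\begin{equation}\label{comb}
d(f_k(x,y),f_l(x',y'))\leq K(1+d(x,x')+d(y,y')+|k-l|).
\end{equation}
\item[b)] There are finitely many conjugacy classes of elements of finite order. For each such element $v$ there is $K$ with $d(x,Z_v)\leq K(1+d(x,vx))$ for all $x\in\Gamma$.
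\item[c)] If $v$ has finite order, the trivial $\C Z_v$-module has a resolution of finite length by finitely generated projective modules.
\item[d)] There is $K$ such that every $v$ of infinite order admits a homomorphism $\mu_v:Z_v\to\R$ with $\mu_v(v)=1$ and $|\mu_v(z)|\leq K|z|$ for all $z\in Z_v$.
\end{itemize}
\end{prop}

\begin{proof}
These are standard consequences of results in \cite{BH}, to which the numbers refer. Let $X$ be the $CAT(0)$-space or the Cayley graph, with base point $o$. The map $g\mapsto go$ is a quasi-isometry (I.8.19).

a) Choose a unit speed geodesic $\gamma_g$ from $o$ to $go$, constant after its arrival. Choose $f_k(1,g)$ so that $f_k(1,g)o$ is uniformly close to $\gamma_g(k)$, taking $1$ for $k=0$ and $g$ for $k>d_X(o,go)$. Extend equivariantly. By convexity of the metric, or by thinness of triangles, the distance between two such geodesics at equal times is at most linear in the distances between their endpoints. This gives \eqref{comb}.

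b) The $\langle v\rangle$-orbit of $xo$ has diameter at most $Kd(x,vx)$. Its centre is fixed by $v$ in the $CAT(0)$ case (II.2.7). In the hyperbolic case its quasi-centres form a $v$-invariant set of uniformly bounded diameter (III.$\Gamma$.3.3). Taking $yo$ close to a centre or quasi-centre, we get
$$d(x,y)\leq K(1+d(x,vx)),\qquad |y^{-1}vy|\leq R,$$
with $R$ independent of $x$ and $v$. So there are finitely many classes. The elements $y$ with $|y^{-1}vy|\leq R$ form finitely many cosets $Z_vy_j$, and hence lie within bounded distance of $Z_v$.

c) It suffices to find a contractible simplicial complex on which $Z_v$ acts with finite stabilizers and finitely many orbits of simplices, and to take its oriented chains over $\C$. In the $CAT(0)$ case the fixed point set $X^v$ is non-empty and convex. By b) it is covered by the open convex sets $B(zo,R')\cap X^v$, $z\in Z_v$, for large $R'$. Take the nerve of this cover. In the hyperbolic case $Z_v$ is quasiconvex and thus hyperbolic (III.$\Gamma$.3.7, 3.9). Take a Rips complex (III.$\Gamma$.3.21).

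d) Let $\tau(z)=\lim_k d_X(o,z^ko)/k$, so that $\tau(z)\leq K|z|$. On elements of infinite order $\tau$ has a positive lower bound (II.6.10 and III.$\Gamma$.3.10, 3.17). It is therefore enough to achieve $|\mu_v(z)|\leq\tau(z)/\tau(v)$. In the $CAT(0)$ case $Min(v)=Y\times\R$, and $Z_v$ preserves this splitting and acts on $\R$ by translations, $v$ translating by $\tau(v)$ (II.6.8). Let $\mu_v(z)$ be the amount of translation divided by $\tau(v)$. In the hyperbolic case $\langle v\rangle$ is central of finite index $m$ in $Z_v$ (III.$\Gamma$.3.10). The transfer $z\mapsto z^m$ is then a homomorphism to $\langle v\rangle$, and we define $\mu_v$ by $z^m=v^{m\mu_v(z)}$.
\end{proof}

\section{The cyclic complexes}

\subsection{Weighted sets}

A \textbf{weighted set} is a countable set $S$ whose elements $\sigma$ have a degree $n\in\N$ and a length $|\sigma|\geq0$. For $0<\eps<1$ we complete $\C S$ in the weighted $\ell^1$-norm with
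\begin{equation}\label{norm}
\|\sigma\|_\eps=\frac{\eps^n\,e^{\eps|\sigma|}}{\lfloor n/2\rfloor!}.
\end{equation}
These Banach spaces increase as $\eps\to0$. Their union, graded by the parity of degrees, is the \textbf{completion} of $\C S$. A linear map between completions is \textbf{bounded} if it sends each of the Banach spaces continuously into one of those of the target. This is the same as a morphism of inductive systems.

\begin{definition}
A linear map $f:\C S\to\C S'$ is \textbf{controlled} if there is an integer $K\geq 1$ with the following property. If $\sigma$ has degree $n$ and $w=1+n+|\sigma|$, then the coefficients of $f(\sigma)$ have $\ell^1$-norm at most $Kw^K$, and every element occurring in $f(\sigma)$ has length at most $Kw$ and degree between $n-K$ and $n+K$.
\end{definition}

Sums and composites of controlled maps are controlled.

\begin{lemma}\label{control}
A controlled map extends to a bounded map of completions.
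\end{lemma}

\begin{proof}
Put $\eps'=\eps/3K$. Since $\eps'/\eps\leq e^{-\eps}$, we have
$$
\frac{\|f(\sigma)\|_{\eps'}}{\|\sigma\|_\eps}
\leq Kw^K\Big(\frac{w}{\eps'}\Big)^{K}e^{\eps'Kw}\Big(\frac{\eps'}{\eps}\Big)^ne^{-\eps|\sigma|}
\leq K\eps'^{-K}w^{2K}e^{\eps w/3-\eps(w-1)},
$$
which is a bounded function of $w$.
\end{proof}

Our complexes are $\Z/2\Z$-graded direct summands of completions. Differentials, chain maps and homotopies are bounded, and $\simeq$ denotes chain homotopy equivalence. A filtration by subcomplexes is \textbf{split} if each step is the image of a bounded even projection, which need not be a chain map.

\begin{lemma}\label{nil}
A complex is contractible if $\nu=\partial h+h\partial-1$ is nilpotent for some bounded odd operator $h$. A complex with a finite split filtration is contractible if its subquotients are. A chain map preserving such filtrations is a homotopy equivalence if it is one on the subquotients.
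\end{lemma}

\begin{proof}
As $\nu$ commutes with $\partial$, the operator $h(1+\nu)^{-1}$ is a contraction. For the second assertion let $h$ be the direct sum of contractions of the subquotients. For the third apply the second to the mapping cone.
\end{proof}

\subsection{Weighted cyclic sets}

By a \textbf{weighted cyclic set} we mean a weighted set $\Sigma=\coprod\Sigma_n$ with faces $d_0,\dots,d_n:\Sigma_n\to\Sigma_{n-1}$ and rotations $r:\Sigma_n\to\Sigma_n$ satisfying the usual identities. Faces must not increase length and rotations must preserve it. Degeneracies are not needed. Let $C$ be the completion of $\C\Sigma$. In degree $n$ put
$$
b=\sum_{i=0}^n(-1)^id_i,\qquad b'=\sum_{i=0}^{n-1}(-1)^id_i,\qquad t=(-1)^nr,\qquad N=\sum_{i=0}^nt^i,
$$
with $b=b'=0$ in degree zero. These operators are controlled, and they satisfy $b(1-t)=(1-t)b'$ and $b'N=Nb$ \cite[2.1.1]{Lo}. We define
\begin{equation}\label{E}
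\E(\Sigma)=C\oplus C,\qquad \partial(x,y)=(bx+(1-t)y,\;Nx-b'y),
\end{equation}
where degrees in the second summand are raised by one. \textbf{Connes' quotient complex} is $Q(\Sigma)=(C/(1-t)C,\,b)$.

The main example is $\Sigma(\Gamma)$. Its $n$-simplices are the tuples $(g_0,\dots,g_n)\in\Gamma^{n+1}$, of length $\sum|g_i|$, with the Hochschild faces and $r(g_0,\dots,g_n)=(g_n,g_0,\dots,g_{n-1})$. For the trivial group we write $\pt$, and $[n]$ for its simplex of degree $n$.

The set $\Sigma(\Gamma)$ is the disjoint union of the cyclic subsets $\Sigma_{[v]}$ defined by $g_0\cdots g_n\in[v]$. Given $v$ and $x=(x_0,\dots,x_n)\in\Gamma^{n+1}$, put
\begin{equation}\label{coord}
x_{-1}=v^{-1}x_n,\qquad g_i=x_{i-1}^{-1}x_i\quad(0\leq i\leq n).
\end{equation}
This identifies $Z_v\backslash\Gamma^{n+1}$ with the set of $n$-simplices of $\Sigma_{[v]}$. In these coordinates $d_i$ deletes $x_i$, and rotation and length are given by
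\begin{equation}\label{rot}
r(x)=(x_{-1},x_0,\dots,x_{n-1}),\qquad L(x)=\sum_{i=0}^nd(x_{i-1},x_i).
\end{equation}

\subsection{Reduction to the quotient complex}

\begin{lemma}\label{reduce}
\begin{itemize}
\item[a)] Let $\Sigma\to\Sigma'$ be a map of weighted cyclic sets which does not increase length. If $Q(\Sigma)\to Q(\Sigma')$ is a homotopy equivalence, then so is $\E(\Sigma)\to\E(\Sigma')$.
\item[b)] Suppose that a bounded, degree preserving operator $\rho$ on $C$ satisfies $b\rho=\rho b$, $\rho(1-t)=0$ and $N\rho=N$. Then $\E(\Sigma)$ is contractible.
\end{itemize}
\end{lemma}

\begin{proof}
In degree $n$ we have
$$1=\frac{N}{n+1}-(1-t)\,\frac1{n+1}\sum_{i=1}^n i\,t^i .$$
All operators here are controlled. Hence $C=I\oplus J$ with bounded projections, where $I=(1-t)C=\ker N$ and $J=NC=\ker(1-t)$. Moreover
\begin{equation}\label{isos}
N:(C/I,b)\to(J,b'),\qquad 1-t:(C/J,b')\to(I,b)
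\end{equation}
are isomorphisms of complexes with bounded inverses.

a) The subcomplexes $0\oplus J\subset I\oplus C\subset C\oplus C$ form a natural split filtration of $\E(\Sigma)$. By \eqref{isos} the first subquotient is a shift of $Q(\Sigma)$ and the second is the cone of an isomorphism. The third is $Q(\Sigma)$. Apply Lemma \ref{nil}.

b) The hypotheses show that $\rho$ is a projection with kernel $I$, so $(C,b)=\rho C\oplus I$ as complexes. The subcomplex $\rho C\oplus J$ of $\E(\Sigma)$ is, up to shift, the cone of the first isomorphism in \eqref{isos}. The quotient is the cone of the second. Apply Lemma \ref{nil} again.
\end{proof}

The next lemma is the familiar calculation for the algebra $\C$.

\begin{lemma}\label{point}
$\E(\pt)\simeq\C$.
\end{lemma}

\begin{proof}
Put $x_n=([n],0)$ and $y_n=(0,[n])$. The differential vanishes on the odd part, and for $k\geq1$
$$\partial x_{2k}=x_{2k-1}+(2k+1)y_{2k},\qquad \partial y_{2k-1}=2x_{2k-1}-y_{2k-2}.$$
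The coefficient of $x_0$ is a chain map onto $\C$. On its kernel write $\partial=\partial_0+B$, where $\partial_0$ lowers and $B$ raises the degree. Then $\partial_0$ is an isomorphism from the even to the odd part, with controlled inverse. The operator $\partial_0^{-1}B$ kills $y_{2k-1}$ and sends $x_{2k}$ to $(2k+1)(2x_{2k+2}-y_{2k+1})$. Its norm for $\|\cdot\|_\eps$ is at most $6\eps^2$, which is less than $1$ for small $\eps$. So $\partial$ is also an isomorphism from the even to the odd part, and the kernel is contractible.
\end{proof}

\section{The cyclic resolution}

In this section $v$ is a fixed element of finite order, $U=\langle v\rangle$ and $G=Z_v/U$. Constants may depend on $v$. For $g=zU\in G$ we put $|g|=d(z,U)=|g^{-1}|$.

\subsection{The covering}

Let $\wS_n=U\backslash\Gamma^{n+1}$, with the faces and rotation described in \eqref{rot} and with the length
$$|x|=L(x)+\max_i d(x_i,U).$$
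This is a weighted cyclic set. The group $G$ acts freely on it, with quotient $\Sigma_{[v]}$.

\begin{lemma}\label{free}
There are lifts $\tilde\sigma\in\wS$ of the simplices $\sigma\in\Sigma_{[v]}$ such that the bijection $G\times\Sigma_{[v]}\to\wS$, $(g,\sigma)\mapsto g\tilde\sigma$, and its inverse are controlled. Here $(g,\sigma)$ has the degree of $\sigma$ and the length $|g|+|\sigma|$.
\end{lemma}

\begin{proof}
Choose $\tilde\sigma=(x_0,\dots,x_n)$ with $|x_0|=d(x_0,Z_v)$. The distances $d(x_0,vx_0)$ and $d(x_0,x_i)$ are at most $|\sigma|$, so $|x_i|\leq K(1+|\sigma|)$ by Proposition \ref{geom} b). Since $d(zx_i,z)=|x_i|$, the numbers $|g\tilde\sigma|$ and $|g|+|\sigma|$ differ by at most $K(1+|\sigma|)$. Both are at least $|\sigma|$.
\end{proof}

In particular each element of $G$ acts on $\E(\wS)$ by a bounded chain map.

\subsection{The prism operator}

Let $\pi:\wS\to\pt$ be the constant map. Put $\omega=|U|^{-1}\sum_{u\in U}u$ and define $\iota:\C\pt\to\C\wS$ by $\iota[n]=\omega^{\otimes(n+1)}$. The map $\iota$ is controlled, commutes with $b$ and $t$, and satisfies $\pi\iota=1$.

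\begin{prop}\label{prism}
There is a controlled operator $H$ of degree one on $\C\wS$ such that
\begin{itemize}
\item[a)] $bH+Hb=1-\iota\pi$;
\item[b)] $H$ preserves the image of $1-t$;
\item[c)] $L(y)\leq K(1+n+L(x))$ whenever $x\in\wS_n$ and $y$ occurs in $H(x)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $V=\C\Gamma$. Define linear maps $p_k:V\to V$ by
$$p_k(x)=\frac1{|U|}\sum_{u\in U}f_k(u,x)\qquad(x\in\Gamma),$$
and interpolate linearly to obtain $p_s$ for real $s\geq0$. These maps are $U$-equivariant. The coefficients of $p_sx$ are non-negative with sum $1$, and those of the derivative $\dot p_sx$ have sum $0$. Also $p_0x=\omega$, and $p_sx=x$ for $s\geq K(1+d(x,U))$.

On the tensor algebra of $V$, the boundary $b$ is the odd derivation with $bx=1$ for $x\in\Gamma$. Extend $p_s$ to an algebra endomorphism. It commutes with $b$. Let $h_s$ be the $U$-equivariant operator determined by
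$$
h_s(x)=p_sx\otimes\dot p_sx,\qquad
h_s(\alpha\otimes\beta)=h_s\alpha\otimes p_s\beta+(-1)^l\,p_s\alpha\otimes h_s\beta
$$
for $x\in\Gamma$ and $\alpha\in V^{\otimes l}$, $\beta\in V^{\otimes m}$. In particular $h_s(1)=0$. Put $H=\int_0^\infty h_s\,ds$, that is,
\begin{equation}\label{H}
H(x)=\sum_{i=0}^n(-1)^i\int_0^\infty p_sx_0\otimes\dots\otimes p_sx_i\otimes\dot p_sx_i\otimes p_sx_{i+1}\otimes\dots\otimes p_sx_n\,ds .
\end{equation}
The integrand vanishes for $s\geq K(1+|x|)$. Being $U$-equivariant, $H$ descends to $\C\wS$.

a) Both $bh_s+h_sb$ and $\frac{d}{ds}p_s$ obey the Leibniz rule $D(\alpha\otimes\beta)=D\alpha\otimes p_s\beta+p_s\alpha\otimes D\beta$. They agree on generators because $b(p_sx\otimes\dot p_sx)=\dot p_sx$. Hence they are equal, and integration gives a).

b) The image of $1-t$ is spanned by the twisted commutators
$$[\alpha,\beta]=\alpha\otimes\beta-(-1)^{lm}(v^{-1}\beta)\otimes\alpha=(1-t^m)(\alpha\otimes\beta).$$
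As $p_s$ and $h_s$ commute with $v$, we have $h_s[\alpha,\beta]=[h_s\alpha,p_s\beta]+(-1)^l[p_s\alpha,h_s\beta]$.

c) Let $y=(y_0,\dots,y_{n+1})$ occur in the $i$-th integrand for $k<s<k+1$. Its vertices have the form $f_l(u,x_j)$, where $j$ runs through $0,\dots,i,i,\dots,n$, and where $l\in\{k,k+1\}$ and $u\in U$ may vary with the vertex. Likewise $y_{-1}=v^{-1}y_{n+1}$ has the form $f_l(u,x_{-1})$. Applying \eqref{comb} to the $n+2$ pairs of consecutive vertices gives c).

Finally, \eqref{comb} gives $d(f_l(u,x_j),u)\leq K(1+l)$, and only indices $l\leq K(1+|x|)$ occur. Together with c) this yields $|y|\leq K(1+n+|x|)$. The coefficients of each integrand have $\ell^1$-norm at most $2$, so those of $H(x)$ have $\ell^1$-norm at most $K(n+1)(1+|x|)$. Thus $H$ is controlled.
\end{proof}

\begin{cor}\label{contr}
The map $\pi:\E(\wS)\to\E(\pt)$ is a homotopy equivalence.
\end{cor}

\begin{proof}
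The operator $H$ descends to $Q(\wS)$ and shows that $\iota$ is homotopy inverse to $\pi:Q(\wS)\to Q(\pt)$. Apply Lemma \ref{reduce} a).
\end{proof}

\subsection{The finite resolution}

Taking $U$-coinvariants in Proposition \ref{geom} c), we obtain a resolution $\aug:P\to\C$ of finite length by finitely generated projective $\C G$-modules. Write $P_i$ as a direct summand of a free module $F_i=(\C G)^{m_i}$. We regard $F_i$ as the span of a weighted set, with all degrees zero and lengths $|g|$. A map from or to $P$ is called controlled if its composite with the projection or inclusion is controlled.

\begin{prop}\label{tame}
The augmented complex $P\to\C$ has a controlled linear contraction $\theta$.
\end{prop}

\begin{proof}
Define $\kappa[n]=[n+1]$ for odd $n$ and $\kappa[n]=0$ for even $n$. Then $1-b\kappa-\kappa b$ is the projection of $\C\pt$ onto degree zero. So the controlled operator $H'=H+\iota\kappa\pi$ contracts $(\C\wS,b)$ onto $\C\omega$, and it still satisfies Proposition \ref{prism} c). In particular $\C\wS$ is a free resolution of $\C$ over $\C G$.

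Choose $G$-linear chain maps $\varphi:P\to\C\wS$ and $\psi:\C\wS\to P$ over the identity of $\C$, and a $G$-linear homotopy $h$ with $\partial_Ph+h\partial_P=1-\psi\varphi$. Then
$$\theta=h+\psi H'\varphi$$
satisfies $\partial_P\theta+\theta\partial_P=1-\psi(\omega)\aug$. With $\theta(1)=\psi(\omega)$ in degree $-1$ it is a contraction.

A $G$-linear map defined on the span of finitely many orbits in $\wS$, or on $F_i$, is controlled by Lemma \ref{free}. This applies to $h$ and $\varphi$. The degree and $L$ are $G$-invariant, so they are bounded on the simplices occurring in $\varphi(P)$. By Proposition \ref{prism} c) they are also bounded on those occurring in $H'\varphi(P)$. These simplices therefore lie in finitely many $G$-orbits, since $\Sigma_{[v]}$ has only finitely many simplices of bounded degree and length. On the span of these orbits $\psi$ is controlled. Hence $\theta$ is controlled.
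\end{proof}

\section{Analytic and local cyclic homology}

We recall the definitions from \cite{Pu1}. For a Banach algebra $A$ and $M>1$, complete the cyclic bicomplex $(\Omega^*A,b+B)$ in the norms which on $\Omega^nA$ equal $(1+n)^kM^{-n}/\lfloor n/2\rfloor!$ times the projective tensor norm, $k\in\N$. Letting $M\to\infty$ gives an ind-Fr\'echet complex $CC^\omega_*(A)$. The analytic cyclic bicomplex $\mathcal{CC}_*(A)$ is the formal inductive limit of the $CC^\omega_*(A')$ over compact homomorphisms $A'\to A$.

An ind-complex is weakly contractible if all morphisms to it from constant ind-complexes are null-homotopic. The derived ind-category is the localization of the homotopy category at the weakly contractible objects. The group $HC_*^{loc}(A)$ consists of the graded morphisms $\mathcal{CC}_*(\C)\to\mathcal{CC}_*(A)$ in this category.

Let $\ell^1_\lambda(\Gamma)$, $\lambda>1$, be the $\ell^1$-algebra with weight $\lambda^{|g|}$. We use the following case of the Approximation Theorem \cite[6.13]{Pu1}; see also \cite[3.7, 3.8]{Pu2}.

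\begin{theorem}[Puschnigg]\label{approx}
For every finitely generated group $\Gamma$, the canonical morphism
$$\varinjlim_{\lambda\to1}CC_*^\omega(\ell^1_\lambda(\Gamma))\longrightarrow\mathcal{CC}_*(\ell^1(\Gamma))$$
from the formal inductive limit is an isomorphism in the derived ind-category.
\end{theorem}

The source of this morphism is the complex \eqref{E} for $\Sigma(\Gamma)$. Indeed, send $g_0dg_1\dots dg_n$ to $(g_0,\dots,g_n)$ in the first summand and $dg_0\dots dg_n$ to the same simplex in the second. Then $b+B$ becomes $\partial$. For $\lambda=e^\eps$ the norm \eqref{norm} is the one with $M=1/\eps$ and $k=0$, and it dominates up to constants all those with $M=2/\eps$. The two inductive systems are therefore isomorphic. Their structure maps are injective, so bounded chain maps and homotopies in our sense are chain maps and homotopies of ind-Fr\'echet complexes.

Let $\Sigma_\infty$ be the union of the $\Sigma_{[v]}$ with $v$ of infinite order. By Proposition \ref{geom} b) we obtain a finite direct sum decomposition
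\begin{equation}\label{dec}
\varinjlim_{\lambda\to1}CC_*^\omega(\ell^1_\lambda(\Gamma))\;\cong\;\E(\Sigma(\Gamma))\;=\;\E(\Sigma_\infty)\oplus\bigoplus_{[v]\subset\Gamma_{tors}}\E(\Sigma_{[v]}).
\end{equation}

\subsection{The elliptic part}

\begin{theorem}\label{ell}
If $v$ has finite order, then $\E(\Sigma_{[v]})\simeq H_*(\Gamma,\C[v])$. The right hand side is finite dimensional and carries the zero differential.
\end{theorem}

\begin{proof}
We use the notation of Section 4. Let $D$ be a complex on which $G$ acts by bounded chain maps, and write $\otimes_G$ for the coinvariants of the tensor product. Then $F_i\otimes_GD=D^{m_i}$, and matrices over $\C G$ act on such sums by bounded chain maps. Hence $P_i\otimes_GD$ is a direct summand of the complex $D^{m_i}$. The total complex $P\otimes_GD$ has a finite split filtration with these summands, up to shift, as subquotients. We show that both maps
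$$
\E(\Sigma_{[v]})\;\overset{\aug}{\longleftarrow}\;P\otimes_G\E(\wS)\;\overset{1\otimes\pi}{\longrightarrow}\;P\otimes_G\E(\pt)
$$
are homotopy equivalences. The left one is induced by the augmentation of $P$ and the projection $\wS\to\Sigma_{[v]}$.

The cone $D$ of $\pi$ is contractible by Corollary \ref{contr}. So is each direct summand $P_i\otimes_GD$ of $D^{m_i}$; the contraction need not be equivariant for this. By Lemma \ref{nil} the cone $P\otimes_GD$ of $1\otimes\pi$ is contractible.

For the left map, identify $p\otimes\tilde\sigma$ with $p\otimes\sigma$. By Lemma \ref{free} this identifies $F_i\otimes_G\E(\wS)$ with the completion of $F_i\otimes(\C\Sigma_{[v]}\oplus\C\Sigma_{[v]})$, the lengths in the two factors being added. The cone of $\aug$ is, up to shift, a finite sum of columns indexed by $i\geq-1$, with $\E(\Sigma_{[v]})$ in column $-1$. Its differential has the form $\partial=\partial_P\otimes1+\partial'$, where $\partial_P$ includes the augmentation and $\partial'$ preserves the columns. By Proposition \ref{tame} the operator $h=\theta\otimes1$ is controlled. Now
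$$\partial h+h\partial-1=\partial'h+h\partial'$$
raises the column index by one, so it is nilpotent. The cone is contractible by Lemma \ref{nil}.

Finally $P\otimes_G\E(\pt)=P_G\otimes\E(\pt)\simeq P_G$ by Lemma \ref{point}. The finite dimensional complex $P_G$ is homotopy equivalent to its homology. This is $H_*(G,\C)=H_*(Z_v,\C)=H_*(\Gamma,\C[v])$, by the finiteness of $U$ and Shapiro's lemma.
\end{proof}

\subsection{The hyperbolic part}

\begin{theorem}\label{hyp}
The complex $\E(\Sigma_\infty)$ is contractible.
\end{theorem}

\begin{proof}
Choose a representative $v$ of each class of infinite order. With $\mu_v$ and $K$ as in Proposition \ref{geom} d), define $c_v:\Gamma\to\R$ by McShane's formula
$$c_v(x)=\inf_{z\in Z_v}\big(\mu_v(z)+Kd(z,x)\big).$$
The infimum is at least $-K|x|$. The function $c_v$ is $K$-Lipschitz and satisfies $c_v(zx)=c_v(x)+\mu_v(z)$ for $z\in Z_v$. For $\sigma\in\Sigma_{[v]}$ with coordinates \eqref{coord}, the increments
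$$a_i(\sigma)=c_v(x_i)-c_v(x_{i-1})\qquad(0\leq i\leq n)$$
therefore depend only on $\sigma$. They are permuted cyclically by $r$, and
\begin{equation}\label{sum}
\sum_ia_i(\sigma)=\mu_v(v)=1,\qquad\sum_i|a_i(\sigma)|\leq K|\sigma|,
\end{equation}
with $K$ independent of $v$. Define operators on $\C\Sigma_\infty$ by
\begin{equation}\label{rho}
\chi(\sigma)=a_0(\sigma)\,\sigma,\qquad\rho=\chi N.
\end{equation}
By \eqref{sum}, $\rho$ is controlled and $N\rho=N$. Clearly $\rho(1-t)=0$.

For $n\geq1$ we have $a_0(d_0\sigma)=a_0(\sigma)+a_1(\sigma)$, and $a_0(d_i\sigma)=a_0(\sigma)$ if $0<i<n$. Put $\xi(\sigma)=a_1(\sigma)\,d_0\sigma$. Since $d_0r=d_n$ and $a_1(r\sigma)=a_0(\sigma)$, we find
$$(b\chi-\chi b')\sigma=(-1)^na_0(\sigma)\,d_n\sigma-a_1(\sigma)\,d_0\sigma=\xi(t-1)\sigma.$$
Composing with $N$ gives $b\rho=\chi b'N=\chi Nb=\rho b$. Now apply Lemma \ref{reduce} b).
\end{proof}

\subsection{Conclusion}

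\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{ell} and \ref{hyp}, applied to the summands of \eqref{dec}, give a chain homotopy equivalence of ind-Fr\'echet complexes
\begin{equation}
\varinjlim_{\lambda\to1}CC_*^\omega(\ell^1_\lambda(\Gamma))\;\simeq\;\bigoplus_{[v]\subset\Gamma_{tors}}H_*(\Gamma,\C[v])\;=\;H_*(\Gamma,\C\Gamma_{tors}).
\end{equation}
It respects the decomposition by conjugacy classes. By Theorem \ref{approx}, the complex $\mathcal{CC}_*(\ell^1(\Gamma))$ is isomorphic to the right hand side in the derived ind-category. The case of the trivial group gives $\mathcal{CC}_*(\C)\cong\C$. Morphisms out of a constant ind-complex are not changed by the localization, by the definition of weak contractibility. Hence $HC_*^{loc}(\ell^1(\Gamma))$ is the space of graded linear maps from $\C$ to $H_*(\Gamma,\C\Gamma_{tors})$, as asserted.
\end{proof}

\begin{remark}
The hypothesis on $\Gamma$ was used only through Proposition \ref{geom}. The theorem thus holds for every finitely generated group with the four properties listed there, for instance for finite direct products of groups from the two classes.
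\end{remark}

\end{document}
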